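\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Kbar}{{\bar K}}
\newcommand{\Qbar}{{\bar{\QQ}}}
\newcommand{\hhat}{{\hat h}}
\newcommand{\hmin}{h_{\min}}
\newcommand{\hcrit}{h_{\mathrm{crit}}}
\newcommand{\PB}{\PP^1_{\mathrm{Berk},v}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Crit}{\operatorname{Crit}}

\begin{document}

\title[The finiteness threshold for canonical heights]{The optimal threshold in the finiteness theorem for canonical heights over function fields}
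\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be a non-isotrivial rational map of degree $d\ge2$ over a function field $K$. Baker proved that, for some $\varepsilon>0$, only finitely many points of $\PP^1(K)$ have canonical height at most $\varepsilon$. We determine how large $\varepsilon$ can be, for points of any bounded degree. In characteristic zero, only finitely many points of degree at most $D$ have canonical height at most $c_d\,\hmin(\varphi)/D$. Here $\hmin(\varphi)$ is the infimum of the heights of the conjugates of $\varphi$, and $c_d>0$ depends only on $d$. The dependence on both $\varphi$ and $D$ is optimal. For separable maps in any characteristic, finiteness holds at every level below $\kappa(\varphi)/D$, where $\kappa(\varphi)$ is the mean canonical height of the critical points. This constant is exact for a very general map over $\CC(t)$. The proof turns an infinite set of small points into a pencil of small height, and then bounds the heights of all pencils from below.
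\end{abstract}

\maketitle

\section{Introduction}

\subsection{Terminology}

We use the term \emph{function field} in the broad sense of \cite{Baker}. It means a field $K$ with a set $M_K$ of non-trivial non-archimedean absolute values such that each $x\in K^*$ has $|x|_v=1$ for almost all $v$ and $\prod_v|x|_v=1$. We write $\CC_v$ for the completed algebraic closure of $K_v$, and $\|\cdot\|_v$ for the maximum norm. For vectors in the plane, $x\wedge y=x_0y_1-x_1y_0$.

The Weil height on $\PP^n(\Kbar)$ is denoted by $h$. We normalize the absolute values of a finite extension of $K$ so that $h$ does not change. The height of a polynomial or a rational map is the height of its projective vector of coefficients. For $P\in\PP^1(\Kbar)$ we put $\deg P=[K(P):K]$.

Let $\varphi\in K(T)$ have degree $d\ge2$. It is \emph{isotrivial} if some conjugate of it over $\Kbar$ has constant coefficients, or equivalently has height zero. It is a \emph{flexible Latt\`es map} if it is conjugate over $\Kbar$ to a map $x(P)\mapsto x(mP+Q)$ attached to an elliptic curve $E$, where $m^2=d$ and $2Q=O$.

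\subsection{Small points of bounded degree}

The canonical height $\hhat_\varphi=\lim d^{-n}h\circ\varphi^{(n)}$ satisfies $\hhat_\varphi\circ\varphi=d\,\hhat_\varphi$ and
\begin{equation}\label{eq:diff}
-3h(\varphi)\le\hhat_\varphi-h\le\frac{h(\varphi)}{d-1}
\end{equation}
(see \S\ref{sec:local}). Extending work of Benedetto \cite{Benedetto} on polynomials, Baker \cite[Theorem 1.6]{Baker} showed that if $\varphi$ is not isotrivial, then $\{P\in\PP^1(K):\hhat_\varphi(P)\le\varepsilon\}$ is finite for some $\varepsilon>0$ depending on $K$ and $\varphi$. He also raised the problem of quantifying this dependence \cite[Remark 1.7]{Baker}.

Let $\hmin(\varphi)$ be the infimum of $h(\psi)$ over the conjugates $\psi$ of $\varphi$ over $\Kbar$. It is positive when $\varphi$ is not isotrivial (Theorem~\ref{thm:compare}). Our main result is the following.

\begin{theorem}\label{thm:main}
For every $d\ge2$ there is a constant $c_d>0$ with the following property. Let $K$ be a function field of characteristic zero, and let $\varphi\in K(T)$ be a non-isotrivial rational map of degree $d$. Then for every $D\ge1$, the set
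\[
\Bigl\{P\in\PP^1(\Kbar)\;:\;\deg P\le D,\ \ \hhat_\varphi(P)\le\frac{c_d\,\hmin(\varphi)}{D}\Bigr\}
\]
is finite. If $c_d\,\hmin(\varphi)$ is replaced by $2h(\varphi)$, the set is infinite.
\end{theorem}

After a finite extension of $K$ and a conjugation, $h(\varphi)$ is as close as we like to $\hmin(\varphi)$. So only the value of $c_d$ can be improved.

Explicit constants are available if we measure $\varphi$ by its critical points. For separable $\varphi$, let $\Crit(\varphi)$ be the ramification divisor, which has degree $2d-2$. Counting multiplicities, put
\[
\hcrit(\varphi)=\sum_{c\in\Crit(\varphi)}\hhat_\varphi(c),\qquad
\kappa(\varphi)=\frac{\hcrit(\varphi)}{2d-2}.
\]
Put also
\[
\Sigma(D,\varepsilon)=\{P\in\PP^1(\Kbar)\;:\;\deg P\le D,\ \ \deg P\cdot\hhat_\varphi(P)\le\varepsilon\}.
\]
This set contains every point of degree at most $D$ and canonical height at most $\varepsilon/D$.

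\begin{theorem}\label{thm:explicit}
Let $K$ be a function field, let $\varphi\in K(T)$ have degree $d\ge2$, and let $D\ge1$.
\begin{itemize}
\item[(a)] If $\varphi$ is separable, then $\Sigma(D,\varepsilon)$ is finite for every $\varepsilon<\kappa(\varphi)$.
\item[(b)] If $K$ has characteristic zero and $\varphi$ is a flexible Latt\`es map attached to $E$, then $\Sigma(D,\varepsilon)$ is finite for every $\varepsilon<h(j_E)/384$.
\item[(c)] Let $K=\CC(t)$ and $e\ge1$. If $\varphi$ is very general among the maps whose coefficients are polynomials of degree at most $e$, then $\kappa(\varphi)=e/(d-1)$, and $\Sigma(D,\varepsilon)$ is finite if and only if $\varepsilon<\kappa(\varphi)$.
\end{itemize}
\end{theorem}

\begin{remark}
(i) Remark 1.7(ii) of \cite{Baker} asserts that there is no finiteness theorem in bounded degree. The argument given there needs $\varepsilon$ to be independent of $D$. What it shows is that $\varepsilon=O(1/D)$, and we use it for the last assertion of Theorem~\ref{thm:main}. Over the function field of a curve, Faber \cite[\S5]{Faber} deduced from equidistribution a criterion for small points of bounded degree not to be Zariski dense. This is the closest earlier work known to us, and it is qualitative.

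(ii) Theorem~\ref{thm:main} is false in every positive characteristic, even for separable polynomials. In Appendix~\ref{app:p} we show that a positive threshold still exists for each $D$, but that no single power of $1/D$ works for all maps.

(iii) The function field form of the dynamical Lehmer conjecture \cite[Conjecture 3.25]{SilvermanADS} predicts that $\deg P\cdot\hhat_\varphi(P)$ is bounded away from zero on the points that are not preperiodic. In characteristic zero, Theorem~\ref{thm:main} gives this inequality with finitely many exceptions in each degree. We do not prove that the exceptions are preperiodic, nor do we bound their number. The constant in Theorem~\ref{thm:explicit}(b) is not claimed to be optimal.
\end{remark}

Baker's theorem has been developed in several other directions. DeMarco \cite{DeMarco} gave a complex-analytic proof, and Gauthier--Vigny \cite{GV} and Zhang \cite{Zhang} treated higher dimensions. Ji and Xie \cite{JX} proved uniform boundedness of preperiodic points along one-parameter families. Looper and Yap \cite{LY} proved uniform boundedness of torsion and the Lang--Silverman conjecture for abelian varieties over function fields of curves in characteristic zero. For a non-isotrivial elliptic curve, Silverman \cite{SilvermanLehmer} showed that every non-torsion point of degree $D$ has canonical height at least $1/(10500\,h(j_E)^2D^2)$; a bound of the form $c(E)/D$ is asserted in the earlier preprint \cite{Pacheco}.

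\subsection{The height of a pencil}

Let $\Phi$ be a homogeneous lifting of $\varphi$. For $v\in M_K$ put
\[
H_v(x)=\lim_{n\to\infty}d^{-n}\log\|\Phi^{(n)}(x)\|_v ,
\]
and let $\mu_v$ be the canonical measure of $\varphi$ on the Berkovich line $\PB$ over $\CC_v$. A nonconstant $f\in K(T)$ of degree $D$ is given by a pair $F=(F_0,F_1)$ of coprime binary forms of degree $D$. We think of $f$ as a pencil of divisors, and define its height to be
\begin{equation}\label{eq:delta}
\delta_\varphi(f)=\sum_{v\in M_K}\int\bigl(\log\|F(x)\|_v-D\,H_v(x)\bigr)\,d\mu_v(x).
\end{equation}
By the product formula, this does not depend on the choice of $F$ or $\Phi$. It is a variant of the Arakelov--Zhang pairing studied in \cite{PST}.

Our first tool replaces an infinite set of small points by one pencil. Its proof adapts Baker's compactness argument to $L^1(\mu_v)$.

\begin{theorem}\label{thm:pencil}
Suppose that $\Sigma(D,\varepsilon)$ is infinite, and let $\eta>0$. Then there are a function field $K'\supset K$, inducing the same Weil height on each $\PP^n(\Kbar)$, and a nonconstant $f\in K'(T)$ with $\delta_\varphi(f)\le\varepsilon+\eta$.
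\end{theorem}

The heart of the paper is a lower bound for $\delta_\varphi(f)$ that does not depend on the degree of $f$. Let
\[
\varphi_\lambda(T)=\frac{(T^2-\lambda)^2}{4T(T-1)(T-\lambda)}
\]
be the duplication map of the Legendre curve $y^2=x(x-1)(x-\lambda)$.

\begin{theorem}\label{thm:gap}
Let $K$ be a function field, and let $f\in K(T)$ be nonconstant.
\begin{itemize}
\item[(a)] If $\varphi$ is separable, then $\delta_\varphi(f)\ge\kappa(\varphi)$.
\item[(b)] If $K$ has characteristic zero and $\lambda\in K\setminus\{0,1\}$, then $\delta_{\varphi_\lambda}(f)\ge h(\lambda)/64$.
\end{itemize}
\end{theorem}

Theorems~\ref{thm:pencil} and \ref{thm:gap}(a) are proved in \S\ref{sec:mahler}, and Theorem~\ref{thm:gap}(b) in \S\ref{sec:lattes}. We also need to compare $\hcrit$ with $\hmin$. Over $\Qbar$ this is a theorem of Ingram \cite{Ingram}, which we transfer to function fields in \S\ref{sec:transfer}.

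\begin{theorem}\label{thm:compare}
Suppose that $\varphi$ is not isotrivial. Then $\hmin(\varphi)>0$. If in addition $K$ has characteristic zero and $\varphi$ is not a flexible Latt\`es map, then $\hcrit(\varphi)\ge c\,\hmin(\varphi)$, where $c>0$ depends only on $d$.
\end{theorem}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:explicit}}

In this section we take Theorems~\ref{thm:pencil}, \ref{thm:gap} and \ref{thm:compare} for granted. Part (c) of Theorem~\ref{thm:explicit} is proved in Appendix~\ref{app:sharp}.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}(a) and (b)]
Suppose that $\Sigma(D,\varepsilon)$ is infinite, and take $\eta$, $K'$ and $f$ as in Theorem~\ref{thm:pencil}. The number $\kappa(\varphi)$ is the same over $K$ and over $K'$. So Theorem~\ref{thm:gap}(a) gives $\kappa(\varphi)\le\varepsilon+\eta$. Letting $\eta\to0$ proves (a).

For (b), a finite extension of $K$ can only enlarge $\Sigma(D,\varepsilon)$. We may therefore assume that $E$ is a Legendre curve over $K$ and that $\varphi(x(P))=x(mP+Q)$. Then $\hhat_\varphi=\hhat_{\varphi_\lambda}$, since both pull back to twice the N\'eron--Tate height. So we may replace $\varphi$ by $\varphi_\lambda$ and argue as before, using Theorem~\ref{thm:gap}(b) and $h(j_E)=6h(\lambda)$.
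\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\varphi$ is not a flexible Latt\`es map, finiteness follows from Theorems~\ref{thm:explicit}(a) and \ref{thm:compare}. In the Legendre coordinate, the flexible Latt\`es maps of degree $d$ are given by finitely many formulas with coefficients in $\ZZ[\lambda]$. They therefore satisfy $\hmin(\varphi)\le C\,h(j_E)$ with $C$ depending only on $d$, and Theorem~\ref{thm:explicit}(b) applies.

For the last assertion, choose $n\ge0$ with $d^n\le D<d^{n+1}$. If $\varphi^{(n)}(P)\in\QQ$, then $\deg P\le D$, and \eqref{eq:diff} gives
\[
\hhat_\varphi(P)\le\frac{h(\varphi)}{(d-1)d^n}\le\frac{2h(\varphi)}{D}.
\]
There are infinitely many such $P$.
\end{proof}

\section{Dynamical Mahler measures, pencils, and critical points}\label{sec:mahler}

\subsection{Definitions and basic properties}\label{sec:local}

Put
\[
r_v=-\frac{\log|\Res\Phi|_v}{d(d-1)},\qquad
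\ell_v=\frac{\log|\Res\Phi|_v-(2d-1)\log\|\Phi\|_v}{d-1}.
\]
The product formula gives $\sum_vr_v=0$ and $\sum_v\ell_v\ge-3h(\varphi)$. Iterating the standard estimate
\[
|\Res\Phi|_v\,\|\Phi\|_v^{1-2d}\,\|x\|_v^d\le\|\Phi(x)\|_v\le\|\Phi\|_v\,\|x\|_v^d
\]
gives
\begin{equation}\label{eq:localdiff}
\ell_v\le H_v(x)-\log\|x\|_v\le\frac{\log\|\Phi\|_v}{d-1}.
\end{equation}
Summing over $v$ gives \eqref{eq:diff}.

The dynamical Green's function is
\[
g_v(x,y)=-\log|x\wedge y|_v+H_v(x)+H_v(y)+r_v .
\]
We use the following facts; see \cite[\S3 and Appendix A]{Baker} and \cite[Chapters 9 and 10]{BR}.
\begin{itemize}
\item[(G1)] The function $g_v$ extends to a lower semicontinuous function $\PB\times\PB\to\RR\cup\{+\infty\}$, continuous in each variable. For every $y$ we have $\int g_v(x,y)\,d\mu_v(x)=0$.
\item[(G2)] We have $\varphi_*\mu_v=\mu_v$. If $U$ is continuous and real-valued, then so is $(\varphi_*U)(y)=\sum_{\varphi(x)=y}U(x)$, where preimages are counted with multiplicity. Moreover $\int\varphi_*U\,d\mu_v=d\int U\,d\mu_v$.
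\item[(G3)] The measure $\mu_v$ is the curvature of the metric on $\mathcal O(1)$ defined by $H_v$. Curvature commutes with pullback by rational maps and is compatible with extension of the valued field.
\item[(G4)] Outside a finite set $S\subset M_K$, the lifting $\Phi$ has good reduction. For $v\notin S$ we have $H_v=\log\|\cdot\|_v$ and $g_v\ge0$, and $\mu_v$ is the unit mass at the Gauss point.
\end{itemize}

For a nonzero binary form $A$ of degree $D$, put
\[
u_{A,v}(x)=\log|A(x)|_v-D\,H_v(x),\qquad m_v(A)=\int u_{A,v}\,d\mu_v .
\]
Here $u_{A,v}$ is extended by continuity to a function $\PB\to\RR\cup\{-\infty\}$. Factor $A(x)=\prod_{i=1}^Dx\wedge\alpha_i$ over $\CC_v$. Then (G1) gives
\begin{equation}\label{eq:jensen}
m_v(A)=\sum_iH_v(\alpha_i)+Dr_v,\qquad
u_{A,v}-m_v(A)=-\sum_ig_v(\cdot,\alpha_i).
\end{equation}
If $A$ is defined over $K$, summing over $v$ gives the dynamical Mahler formula (compare \cite{PiST}):
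\begin{equation}\label{eq:mahler}
M(A):=\sum_vm_v(A)=\sum_{A(\alpha)=0}\hhat_\varphi(\alpha).
\end{equation}
In particular, $M$ is nonnegative and is additive on products.

Since $u_{A\circ\Phi,v}=u_{A,v}\circ\varphi$, property (G2) gives $m_v(A\circ\Phi)=m_v(A)$. For a linear form $A$, this and \eqref{eq:jensen} say that if $y\wedge\Phi^{(n)}(x)=\pm\prod_{j=1}^{d^n}x\wedge\beta_j$, then
\begin{equation}\label{eq:fibre}
\sum_jH_v(\beta_j)=H_v(y)-(d^n-1)r_v .
\end{equation}

For a pencil $F=(F_0,F_1)$ of degree $D$, the integrand in \eqref{eq:delta} is the continuous real-valued function
\[
U_v=\max(u_{F_0,v},u_{F_1,v}),
\]
which vanishes identically for almost all $v$. The next lemma expresses $\delta_\varphi(f)$ as a limit of Weil heights. Define
\[
R_n(a,y)=\Res_x\bigl(a_0F_0(x)+a_1F_1(x),\ y\wedge\Phi^{(n)}(x)\bigr).
\]

\begin{lemma}\label{lem:approx}
For every $n\ge1$,
\[
|h(R_n)-d^n\delta_\varphi(f)|\le3D\,h(\varphi)
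\qquad\text{and}\qquad
\sum_{\varphi^{(n)}(\beta)=\infty}h(f(\beta))\le h(R_n),
\]
where the sum counts multiplicities.
\end{lemma}

\begin{proof}
Write $R_n=\sum_iA_i(y)\,a_0^ia_1^{d^n-i}$, where the $A_i$ are forms of degree $D$, and discard those which are zero. With $\beta_j$ as in \eqref{eq:fibre},
\[
R_n(a,y)=\pm\prod_j\bigl(a_0F_0(\beta_j)+a_1F_1(\beta_j)\bigr).
\]
By Gauss's lemma, $\max_i\log|A_i(y)|_v=\sum_j\log\|F(\beta_j)\|_v$. Taking $y=(1,0)$ gives the second assertion, because the $A_i(1,0)$ are among the coefficients of $R_n$.

For general $y$, formula \eqref{eq:fibre} gives
\[
\max_iu_{A_i,v}=\varphi^{(n)}_*U_v-D(d^n-1)r_v .
\]
Hence $d^n\delta_\varphi(f)=\sum_v\int\max_iu_{A_i,v}\,d\mu_v$ by (G2). By \eqref{eq:localdiff} and \eqref{eq:jensen},
\[
u_{A_i,v}\le\log\|A_i\|_v-D\ell_v,\qquad
m_v(A_i)\ge\log\|A_i\|_v+D\ell_v+Dr_v .
\]
So the integral at $v$ lies between $\log\|R_n\|_v+D\ell_v+Dr_v$ and $\log\|R_n\|_v-D\ell_v$. Now sum over $v$.
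\end{proof}

\subsection{From small points to a small pencil}

\begin{lemma}\label{lem:compact}
The map $y\mapsto g_v(\cdot,y)$ from $\PB$ to $L^1(\mu_v)$ is continuous, and hence has compact image.
\end{lemma}

\begin{proof}
Fix $y_0$ and $\eta>0$. For large $C$, the continuous function $k=\min(g_v(\cdot,y_0),C)$ satisfies $\int k\,d\mu_v>-\eta$. The set of $(x,y)$ with $g_v(x,y)>k(x)-\eta$ is open and contains $\PB\times\{y_0\}$. By compactness it contains $\PB\times V$ for a neighborhood $V$ of $y_0$. For $y\in V$, property (G1) gives
\[
\|g_v(\cdot,y)-k+\eta\|_{L^1}=\eta-\int k\,d\mu_v<2\eta .
\]
Thus $\|g_v(\cdot,y)-g_v(\cdot,y_0)\|_{L^1}<4\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pencil}]
Taking minimal polynomials and using \eqref{eq:mahler}, we find infinitely many pairwise coprime forms $A$ over $K$, all of the same positive degree, with $M(A)\le\varepsilon$. By \eqref{eq:jensen} and Lemma~\ref{lem:compact}, the functions $u_{A,v}-m_v(A)$ lie in a compact subset of $L^1(\mu_v)$. For $v\notin S$ they are zero in $L^1(\mu_v)$. So two of the forms, $F_0$ and $F_1$, satisfy
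\begin{equation}\label{eq:close}
\sum_v\|u_{F_0,v}+\rho_v-u_{F_1,v}\|_{L^1(\mu_v)}\le\eta,
\qquad \rho_v:=m_v(F_1)-m_v(F_0).
\end{equation}
Almost all $\rho_v$ are zero, and we order the two forms so that $\sum_v\rho_v\ge0$.

We now adjoin a scalar with absolute values $e^{\rho_v}$. Let $K'=K(b)$ with $b$ an indeterminate, and extend each $v$ by
\[
\Bigl|\sum_ia_ib^i\Bigr|_v=\max_i|a_i|_v\,e^{i\rho_v}.
\]
For a monic irreducible $p\in K[b]$, put $w_p=\sum_v\log|p|_v$. The leading term of $p$ shows that $w_p\ge\deg p\cdot\sum_v\rho_v\ge0$. Whenever $w_p>0$, add the absolute value $\exp(-w_p\operatorname{ord}_p)$ to our collection. The product formula now holds for elements of $K^*$ and for each $p$, so $K'$ is a function field. The added absolute values are trivial on $K$, so heights on $\PP^n(\Kbar)$ are unchanged.

Take $f=bF_0/F_1$. At an added place, $\Phi$ has good reduction, $\|F_0\|=\|F_1\|=1$, and $|b|\le1$. By (G4), such a place contributes zero to $\delta_\varphi(f)$. By (G3) and \eqref{eq:close},
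\[
\delta_\varphi(f)=\sum_{v\in M_K}\int\max(u_{F_0,v}+\rho_v,\,u_{F_1,v})\,d\mu_v
\le M(F_1)+\eta\le\varepsilon+\eta.\qedhere
\]
\end{proof}

\subsection{Pencils and critical points}

We compare $f(x)$ with $f(y)$ when $\varphi(x)=\varphi(y)$ and $x\ne y$. As $x$ tends to a critical point, one such $y$ merges with $x$. The product of the differences $f(x)-f(y)$ therefore vanishes on the critical divisor, and this forces its Mahler measure to be large.

\begin{proof}[Proof of Theorem~\ref{thm:gap}(a)]
We use induction on $D=\deg f$, treating all separable maps of degree $d$ at once. By L\"uroth's theorem, $K(f,\varphi)=K(B)$ for some $B\in K(T)$. Write $f=\tilde f\circ B$ and $\varphi=A\circ B$. Both $A$ and $B$ are separable.

\medskip
\noindent\emph{Case 1: $\deg B\ge2$.}
Put $\tilde\varphi=B\circ A$, which is separable of degree $d$. Choose homogeneous liftings of $A$ and $B$, denoted by the same letters, and use their composites to lift $\varphi$ and $\tilde\varphi$. From $\tilde\Phi^{(n)}\circ B=B\circ\Phi^{(n)}$ we get
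\[
\tilde H_v\circ B=\deg B\cdot H_v .
\]
By (G3), $B^*\tilde\mu_v=\deg B\cdot\mu_v$, and so $B_*\mu_v=\tilde\mu_v$. The integrand defining $\delta_\varphi(f)$ is the pullback under $B$ of the one defining $\delta_{\tilde\varphi}(\tilde f)$. Hence $\delta_\varphi(f)=\delta_{\tilde\varphi}(\tilde f)$.

Extend canonical heights additively to divisors. Since $\hhat_{\tilde\varphi}\circ B=\deg B\cdot\hhat_\varphi$, we have $\hhat_\varphi(B^*Z)=\hhat_{\tilde\varphi}(Z)$ for every divisor $Z$. The chain rule $\Crit(\varphi)=\Crit(B)+B^*\Crit(A)$ gives
\[
\hcrit(\varphi)=\hhat_\varphi(\Crit B)+\hhat_{\tilde\varphi}(\Crit A).
\]
Exchanging $A$ and $B$ shows that the right side also equals $\hcrit(\tilde\varphi)$. Since $\deg\tilde f<D$, the induction hypothesis finishes this case.

\medskip
\noindent\emph{Case 2: $K(f,\varphi)=K(T)$.}
This case includes $D=1$. Define
\[
Q(x,y)=\frac{\Phi(x)\wedge\Phi(y)}{x\wedge y},\qquad
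N(x)=\Res_y\bigl(Q(x,y),\,F(x)\wedge F(y)\bigr).
\]
The form $Q$ has bidegree $(d-1,d-1)$, so $N$ is a form of degree $2D(d-1)$.

We claim that $N\ne0$. Otherwise, for a point $x$ transcendental over $K$, some root $y$ of $Q(x,\cdot)$ satisfies $f(y)=f(x)$. We have $\varphi(y)=\varphi(x)$, so $y$ is transcendental too, and $y\ne x$ because $\varphi$ is separable. The embeddings $T\mapsto x$ and $T\mapsto y$ of $K(T)$ are then distinct, yet they agree on $K(f,\varphi)$. This contradiction proves the claim.

The form $J(x)=Q(x,x)$ is the Wronskian of $\Phi$, and its divisor is $\Crit(\varphi)$. Since $x\wedge y$ divides $F(x)\wedge F(y)$, multiplicativity of the resultant shows that $J$ divides $N$. By \eqref{eq:mahler},
\begin{equation}\label{eq:lower}
M(N)\ge M(J)=\hcrit(\varphi).
\end{equation}

For an upper bound, fix $v$ and $x\in\CC_v^2\setminus\{0\}$, and factor $Q(x,y)=\prod_{i=1}^{d-1}y\wedge y_i$. Then
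\[
N(x)=\pm\prod_{i=1}^{d-1}F(x)\wedge F(y_i).
\]
Formula \eqref{eq:fibre}, applied with $n=1$ to the vector $\Phi(x)$, gives
\[
\sum_iH_v(y_i)=(d-1)\bigl(H_v(x)-r_v\bigr).
\]
The ultrametric inequality gives
\[
\log|F(x)\wedge F(y_i)|_v\le U_v(x)+U_v(y_i)+D\,H_v(x)+D\,H_v(y_i).
\]
The points $x,y_1,\dots,y_{d-1}$ form the fiber of $\varphi$ over $\varphi(x)$. Adding these inequalities therefore yields
\[
u_{N,v}\le(d-2)U_v+(\varphi_*U_v)\circ\varphi-D(d-1)r_v
\]
on $\PP^1(\CC_v)$, and by continuity on $\PB$. By (G2),
\[
m_v(N)\le(2d-2)\int U_v\,d\mu_v-D(d-1)r_v .
\]
Summing over $v$ gives $M(N)\le(2d-2)\,\delta_\varphi(f)$. Together with \eqref{eq:lower}, this proves the theorem.
\end{proof}

\section{A criterion for height inequalities}\label{sec:transfer}

\subsection{Reduction to curves}

In characteristic zero, a linear inequality between Weil heights can be tested on curves. The idea is due to Ben Yaacov and Hrushovski \cite{BH}. It rests on \cite[Theorem 0.2]{BDPP}: a line bundle on a smooth complex projective variety is pseudo-effective if it has nonnegative degree on every irreducible curve that moves in a covering family.

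\begin{lemma}\label{lem:transfer}
Let $X$ be a variety over $\Qbar$, let $\pi_i:X\to\PP^{n_i}$ be finitely many morphisms, and let $a_i\in\QQ$. Suppose that
\[
\sum_ia_i\,h(\pi_i(x))\ge0
\]
for every smooth projective curve $C/\Qbar$ and every $x\in X(\Qbar(C))$. Then the same inequality holds for every function field $K$ of characteristic zero and every $x\in X(\Kbar)$.
\end{lemma}

\begin{proof}
Replacing $X$ by a subvariety, we may assume that $x$ is given by an embedding $\Qbar(X)\subset\Kbar$. Choose a smooth projective variety $X'$, birational to $X$, on which the $\pi_i$ extend to morphisms. The $\QQ$-divisor class $L=\sum a_i\pi_i^*\mathcal O(1)$ has nonnegative degree on every irreducible curve over $\Qbar$ that meets a common dense open subset of $X$ and $X'$. By specialization, the same holds for curves over $\CC$. So $L$ is pseudo-effective.

By the product formula, each $v\in M_K$ is trivial on $\QQ$. An extension $w$ of $v$ to $\Kbar$ is thus trivial on $\Qbar$, and has a center on $X'$. For a divisor $Z$ on $X'$, put $\lambda_w(Z)=-\log|z|_w$, where $z$ is a local equation for $Z$ at that center. Writing $Z$ as a difference of very ample divisors shows that $\lambda_w(Z)$ depends only on the restriction of $w$ to some finite extension of $K$, and vanishes at almost all places of that extension.

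Let $h_Z$ be the normalized sum of the $\lambda_w(Z)$ over those places. It is additive in $Z$, zero for principal $Z$, and nonnegative for effective $Z$. Also $h_L=\sum a_ih(\pi_i(x))$. If $Z_0$ is ample and $\eta>0$ is rational, then a positive multiple of $L+\eta Z_0$ is linearly equivalent to an effective divisor. Hence $h_L+\eta h_{Z_0}\ge0$, and we let $\eta\to0$.
\end{proof}

\subsection{The critical height and the minimal height}

For separable $\varphi$, put
\[
J_n(y)=\Res_x\bigl(J(x),\,y\wedge\Phi^{(n)}(x)\bigr).
\]
The roots of $J_n$ are the points $\varphi^{(n)}(c)$ with $c\in\Crit(\varphi)$. By Gauss's lemma and \eqref{eq:diff},
\begin{equation}\label{eq:Jn}
|h(J_n)-d^n\hcrit(\varphi)|\le6(d-1)\,h(\varphi).
\end{equation}

Let $\mathsf M_d$ be the moduli space of rational maps of degree $d$, and let $h_{\mathsf M_d}$ be an ample Weil height on $\mathsf M_d(\Qbar)$. Ingram's theorem \cite[Theorem 1]{Ingram} provides $c_1,c_2>0$ such that
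\begin{equation}\label{eq:ingram}
\hcrit(\psi)\ge c_1h_{\mathsf M_d}(\psi)-c_2
\end{equation}
for every non-Latt\`es $\psi\in\Qbar(T)$ of degree $d$. Here the heights are the usual arithmetic ones. The Latt\`es maps of degree $d$ consist of the flexible ones and finitely many further conjugacy classes defined over $\Qbar$ (see \cite{Milnor}). In particular, they form a constructible set.

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Let $\varphi_0$ be a conjugate of $\varphi$ for which $0$, $1$ and $\infty$ are preperiodic. For any other conjugate $\psi$, the corresponding three points have Weil height at most $3h(\psi)$, by \eqref{eq:diff}. The M\"obius transformation carrying $0,1,\infty$ to them has height at most $9h(\psi)$. Hence $h(\varphi_0)\le(9d+10)\,h(\psi)$. Since $\varphi$ is not isotrivial, $h(\varphi_0)>0$, and so $\hmin(\varphi)>0$.

Now suppose that $K$ has characteristic zero. Let $V$ be the variety of maps $\psi$ of degree $d$ with
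\[
\psi(1)=0,\qquad\psi(0)=\psi(\infty)=\infty .
\]
By the fixed point index formula, $\varphi$ has a fixed point with nonzero multiplier. That point has a preimage other than itself, and this preimage has a preimage distinct from both. So we may take $\varphi_0\in V(\Kbar)$.

The map $V\to\mathsf M_d$ has finite fibers. On a dense open subset of each component of $V$, the coordinates of $V$ therefore satisfy monic equations whose coefficients are rational functions of the coordinates of $\mathsf M_d$. By noetherian induction, $h\le C_1h_{\mathsf M_d}+C_2$ on $V(\Qbar)$. Thus \eqref{eq:ingram} gives a rational $c>0$ and a constant $c'$, both depending only on $d$, with
\begin{equation}\label{eq:slice}
\hcrit(\psi)\ge c\,h(\psi)-c'
\end{equation}
for all non-Latt\`es $\psi\in V(\Qbar)$.

If $\varphi$ is neither isotrivial nor flexible Latt\`es, then it is not Latt\`es at all. So $\varphi_0\in X(\Kbar)$ for a locally closed $\Qbar$-subvariety $X\subset V$ containing no Latt\`es map.

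Let $\psi\in X(\Qbar(C))$, and replace $C$ by a cover over which the critical points are rational. Let $h_C$ be a Weil height of degree one on $C$. As $h_C(t)\to\infty$, we have
\[
h(\psi_t)/h_C(t)\to h(\psi),\qquad \hcrit(\psi_t)/h_C(t)\to\hcrit(\psi).
\]
The second limit is the specialization theorem of Call and Silverman \cite[Theorem 4.1]{CS}, applied to each critical point. So \eqref{eq:slice} gives $\hcrit(\psi)\ge c\,h(\psi)$. By \eqref{eq:Jn}, the inequality
\[
h(J_n)+6(d-1)\,h(\psi)\ge c\,d^n\,h(\psi)
\]
holds on $X(\Qbar(C))$ for every $C$ and $n$. By Lemma~\ref{lem:transfer} it holds for $\psi=\varphi_0$. Dividing by $d^n$ and letting $n\to\infty$ gives $\hcrit(\varphi)\ge c\,h(\varphi_0)\ge c\,\hmin(\varphi)$.
\end{proof}

\section{Latt\`es maps}\label{sec:lattes}

A Latt\`es map has critical height zero, so Theorem~\ref{thm:gap}(b) needs a different argument. We compare the degree of a holomorphic map to the sphere with its Dirichlet energy, as in the work of Yang--Yau \cite{YY} and Abramovich \cite{Abramovich}. The lower bound for the energy comes from a Poincar\'e inequality of McKean's type \cite{McKean}.

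\begin{proof}[Proof of Theorem~\ref{thm:gap}(b)]
Write $\delta=\delta_{\varphi_\lambda}(f)$ and $D=\deg f$.

\medskip
\noindent\emph{Step 1: reduction to a Riemann surface.}
Suppose the result is known for function fields of complex curves. By Lemma~\ref{lem:approx}, the inequality
\[
h(R_n)+3D\,h(\varphi_\lambda)\ge4^n\,h(\lambda)/64
\]
then holds over every field $\Qbar(C)$. Apply Lemma~\ref{lem:transfer} to the variety of pairs $(\lambda,f)$ with $\lambda\ne0,1$ and $\deg f=D$. The inequality follows over $K$, and letting $n\to\infty$ gives the result.

So let $K=\CC(C)$, with heights equal to degrees. Since $\delta\ge0$ by Lemma~\ref{lem:approx}, we may assume that $\lambda$ is nonconstant. Remove finitely many points from $C$ to get a surface $C^\circ$ on which $\lambda$ is unramified and avoids $0,1,\infty$, and on which each specialization $f_s$ has degree $D$. Locally on $C^\circ$, the Legendre curve is $E_s=\CC/(\ZZ+\ZZ\tau(s))$. Give $C^\circ$ the metric $|d\tau|/\operatorname{Im}\tau$. The thrice-punctured sphere has hyperbolic area $2\pi$, so
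\begin{equation}\label{eq:area}
\operatorname{Area}(C^\circ)=2\pi\,h(\lambda).
\end{equation}

\medskip
\noindent\emph{Step 2: a map to the sphere with mean zero.}
Permuting four points changes their cross-ratio by a group of six M\"obius transformations. Identify $\PP^1(\CC)$ conformally with the unit sphere $S^2\subset\RR^3$ so that this group acts by rotations. The group is nonabelian, so it fixes no nonzero vector.

Using real coordinates with respect to $1$ and $\tau(s)$, write a point of $E_s^4$ locally as $(s,t)$ with $t\in(\RR/\ZZ)^8$. If its components are $P_1,\dots,P_4$, let $X(s,t)\in S^2$ be the cross-ratio of the four values $f_s(x(P_i))$. This is defined on the open set where no three of the values coincide, and it is holomorphic in $s$. For each $s$, that set has full measure in $t$. Permutations of the $P_i$ preserve Haar measure, so the mean of $X(s,\cdot)$ is fixed by the group above. Therefore
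\begin{equation}\label{eq:mean}
\int X(s,t)\,dt=0\qquad\text{for all }s\in C^\circ .
\end{equation}
Put $e(s,t)=|\nabla_sX(s,t)|^2$ where $X$ is defined, and $e(s,t)=0$ elsewhere. Let
\[
\mathcal E=\int_{C^\circ}\int e(s,t)\,dt\,d\mathrm{Area}(s).
\]

\medskip
\noindent\emph{Step 3: $\mathcal E\le32\pi\delta$.}
Let $e_n(s)$ be the average of $e(s,t)$ over the $2^n$-torsion points $t$. Since $e$ is nonnegative and lower semicontinuous, $\int e(s,t)\,dt\le\liminf_ne_n(s)$. By Fatou's lemma,
\[
\mathcal E\le\liminf_{n\to\infty}\int_{C^\circ}e_n .
\]
The $2^n$-torsion points form a finite unramified cover of $C^\circ$, along which $t$ is locally constant. A holomorphic map of degree $m$ from a compact Riemann surface to $S^2$ has Dirichlet energy $8\pi m$. Hence $\int e_n$ is $8\pi$ times the average of $h(X(P))$ over $P\in E[2^n]^4$, where a quadruple with undefined cross-ratio counts as zero.

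The homogeneous coordinates of a cross-ratio are multilinear in the four points, so $h(X(P))\le\sum_ih(f(x(P_i)))$. As $P_i$ runs through $E[2^n]$, the point $x(P_i)$ runs through the fiber of $\varphi_\lambda^{(n)}$ over $\infty$, with multiplicities. Lemma~\ref{lem:approx} now gives
\[
\int_{C^\circ}e_n\le8\pi\cdot4\cdot4^{-n}h(R_n)\longrightarrow32\pi\delta .
\]

\medskip
\noindent\emph{Step 4: $\operatorname{Area}(C^\circ)\le4\mathcal E$.}
Let $\mathcal L\to C^\circ$ be the covering space whose fiber over $s$ is $H_1(E_s,\ZZ)^4\setminus\{0\}$, with the pulled-back metric. The intersection form identifies this fiber with the set of non-trivial characters of $E_s^4$. The Fourier coefficients
\[
a(s,\xi)=\int X(s,t)\exp(-2\pi i\langle\xi,t\rangle)\,dt
\]
thus define a function $a:\mathcal L\to\CC^3$.

Over a small disc in $C^\circ$, the map $X(\cdot,t)$ extends holomorphically for almost every $t$. Since $\mathcal E<\infty$, Fubini's theorem shows that $a$ is locally in $W^{1,2}$ and that $\nabla a$ is the Fourier coefficient of $\nabla_sX$. Parseval's identity and \eqref{eq:mean} give
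\begin{equation}\label{eq:parseval}
\sum_{\xi\ne0}|a(s,\xi)|^2=1,\qquad\int_{\mathcal L}|\nabla a|^2=\mathcal E .
\end{equation}

Write $\xi=(p_i\tau+q_i)_{i=1}^4$, and define a function on $\mathcal L$ by
\[
w=\log\sum_{i=1}^4\frac{|p_i\tau+q_i|^2}{\operatorname{Im}\tau}.
\]
It does not depend on the local choice of $\tau$. The logarithm of each nonzero summand has the form $\text{const}-\log\operatorname{Im}(\gamma\tau)$ with $\gamma\in\mathrm{SL}_2(\ZZ)$. Such a function has Laplacian $1$ and gradient of length $1$. By convexity of $\log\sum_i\exp(w_i)$, it follows that $\Delta w\ge1$ and $|\nabla w|\le1$.

If $b\in W^{1,2}(\mathcal L)$ has compact support, integration by parts gives
\[
\|b\|_2^2\le\int|b|^2\Delta w=-\int\nabla|b|^2\cdot\nabla w\le2\|b\|_2\|\nabla b\|_2 .
\]
Thus $\|b\|_2\le2\|\nabla b\|_2$.

Let $\chi:C^\circ\to[0,1]$ be smooth with compact support. Let $\theta:\RR\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $k\ge1$, the function $b=\chi(s)\,\theta(w/k)\,a$ has compact support. By \eqref{eq:parseval},
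\[
\|\nabla b\|_2\le\mathcal E^{1/2}+\|\nabla\chi\|_{L^2(C^\circ)}+O(1/k).
\]
Letting $k\to\infty$ gives
\[
\|\chi\|_{L^2(C^\circ)}\le2\mathcal E^{1/2}+2\|\nabla\chi\|_{L^2(C^\circ)} .
\]
The finite set $C\setminus C^\circ$ has capacity zero, so we may let $\chi\to1$ pointwise while $\|\nabla\chi\|_{L^2}\to0$. This proves Step 4.

\medskip
Steps 3 and 4, together with \eqref{eq:area}, give $2\pi\,h(\lambda)\le128\pi\delta$, as required.
\end{proof}

\appendix

\section{The exact threshold for a very general map}\label{app:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}(c)]
Consider first the lifting
\[
\Phi(X,Y)=(X^d+2tY^d,\ tX^d+2Y^d).
\]
The critical points are $0$ and $\infty$, each with multiplicity $d-1$. Let $x$ be $(0,1)$ or $(1,0)$. The coefficient of $t$ in $\Phi$ is the non-degenerate map $(2Y^d,X^d)$. So $\Phi^{(n)}(x)$ is a pair of polynomials in $t$ whose larger degree is exactly $(d^n-1)/(d-1)$.

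We claim that these two polynomials are coprime. The resultant of $\Phi$ vanishes only at $t=\pm1$. At those values,
\[
\Phi(X,Y)=(X^d+2tY^d)\cdot(1,t),
\]
and the scalar factor is nonzero at $(0,1)$, $(1,0)$ and $(1,t)$. So $\Phi^{(n)}(x)$ vanishes at no value of $t$, which proves the claim.

Both critical points therefore have canonical height $1/(d-1)$. Substituting $t^e$ for $t$ gives a map $\psi$ with $\kappa(\psi)=e/(d-1)$.

Now let $\varphi$ vary over the irreducible variety of maps of degree $d$ whose coefficients have degree at most $e$. For each $n$, the integer $h(J_n)$ is the degree of a map from $\PP^1$ to projective space, so it is lower semicontinuous for the Zariski topology. Outside a countable union of proper closed subsets, it is at least its value at $\psi$ for every $n$. For such $\varphi$, \eqref{eq:Jn} gives $\kappa(\varphi)\ge e/(d-1)$.

On the other hand, \eqref{eq:diff} shows that $\Sigma(D,e/(d-1))$ contains $\PP^1(\CC)$. By Theorem~\ref{thm:explicit}(a), this forces $\kappa(\varphi)\le e/(d-1)$, and both assertions follow.
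\end{proof}

Taking preimages of constants shows that, for these maps and $D=d^n$, there are infinitely many points of degree at most $D$ and canonical height at most $\kappa(\varphi)/D$. The threshold $\kappa(\varphi)/D$ is therefore exact for infinitely many $D$.

\section{Positive characteristic}\label{app:p}

In any characteristic there is a positive threshold in each degree. The proof is Baker's argument applied to Galois orbits; compare also \cite[\S5]{Faber}.

\begin{proposition}
Let $K$ be any function field, and suppose that $\varphi$ is not isotrivial. For each $D\ge1$ there is an $\varepsilon>0$ such that $\Sigma(D,\varepsilon)$ is finite.
\end{proposition}

\begin{proof}
It suffices to treat points of degree exactly $D$. Let $I_v$ be the minimum of $\sum_{i,j}g_v(\zeta_i,\zeta_j)$ on $(\PB)^D$, which exists by (G1). The energy minimization principle \cite[Chapter 8]{BR} says that $\iint g_v\,d\nu\,d\nu\ge0$ for every probability measure $\nu$, with equality only for $\nu=\mu_v$. Hence $I_v\ge0$.

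By \cite[Theorem 1.9]{Baker}, there is a place $v$ at which $\varphi$ does not have potentially good reduction. At that place $\mu_v$ has no atoms \cite{FRL}, so $I_v>0$. Thus $I=\sum_{v\in S}I_v$ is positive.

Suppose that infinitely many pairwise coprime forms of degree $D$ satisfy $M\le\varepsilon$. Their tuples of roots have a cluster point in the compact space $\prod_{v\in S}(\PB)^D$. Let $\eta>0$. By lower semicontinuity, two of the forms, with roots $\alpha_i$ and $\beta_j$, satisfy
\[
\sum_{v\in S}\sum_{i,j}g_v(\alpha_i,\beta_j)\ge I-\eta .
\]
The terms with $v\notin S$ are nonnegative. By the product formula and \eqref{eq:mahler}, the sum over all $v$ is at most $2D\varepsilon$. Hence $\varepsilon\ge I/(2D)$.
\end{proof}

The next example shows that Theorem~\ref{thm:main} needs characteristic zero.

\begin{example}
Let $k$ be algebraically closed of characteristic $p>0$, and let $K$ be the perfect closure of $k(t)$, which is a function field in our sense. For $q=p^e$ with $e\ge1$, put
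\[
\psi(T)=(T^p-t^{p-1}T)^q,\qquad\varphi(T)=T+\psi(T).
\]
Then $\varphi$ is separable. Its conjugate
\[
\varphi(tT)/t=T+t^{pq-1}(T^p-T)^q
\]
fixes $0$, $1$ and $\infty$ and has positive height. The first paragraph of the proof of Theorem~\ref{thm:compare} shows that $\hmin(\varphi)>0$, so $\varphi$ is not isotrivial.

The additive polynomials $\varphi$ and $\psi$ commute, so they have the same canonical height. For $a\in k$, the polynomial $\psi^{(n)}(T)-a$ is the $q^n$-th power of a polynomial of degree $D=p^n$ over $k(t^{1/q^n})$. By \eqref{eq:diff}, its roots have canonical height at most $C(pq)^{-n}$, with $C$ independent of $a$ and $n$. Thus infinitely many points satisfy
\[
\deg P\le D,\qquad\hhat_\varphi(P)\le C\,D^{-(e+1)} .
\]
Since $e$ is arbitrary, no fixed power of $1/D$ can replace $1/D$ in Theorem~\ref{thm:main}. Taking $k(t^{1/q^n})$ as the ground field shows that a constant $c_d$ fails to exist even for rational function fields.
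\end{example}

For a fixed non-isotrivial map over a fixed finitely generated field of characteristic $p$, we do not know whether a threshold of order $1/D$ always exists. Theorem~\ref{thm:explicit}(a) provides one whenever the map is separable and has positive critical height.

\end{document}
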